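\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Sp{\mathbb S}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\inte{\operatorname{int}}

\begin{document}

\title{Tripods of Normals in Spheres and Hadamard Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider tripods of normals, that is, triples of geodesics which are
orthogonal to a given curve and pass through one point at angles of
$120$ degrees. Tabachnikov proved that a closed convex plane curve has
at least two of them. On the sphere and in the hyperbolic plane this was
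known only for curves close to circles.

We prove it for all convex curves and show that the number two is
optimal. More generally, every convex body in the round $n$--sphere or
in an $n$--dimensional Hadamard manifold has at least $2n-2$ tripods. We
also find a tripod for every closed submanifold of a Hadamard manifold
and for every simple closed curve on the two--sphere.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Basic Definitions}

The subject of this paper is the existence of three normals to a given
curve, or to a given convex body, which meet at one point with
prescribed angles.

There are two reasons for looking at such triples. The first is that
they are the next case after double normals, of which a convex body in
$\R^n$ has at least $n$ by a theorem of Kuiper~\cite{kuiper}. The second
is variational. When three geodesics meet at $120$ degrees, their common
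point contributes nothing to the first variation of the total length.
Three such normals are therefore the simplest stationary configuration
with a triple junction and ends free to slide on the curve.

Throughout, a {\em geodesic} is complete, oriented and of unit speed,
and is considered up to a shift of its parameter.

\begin{dfnz}
A {\em triple of weights} is a triple $w=(w_1,w_2,w_3)$ of positive
numbers, each smaller than the sum of the other two. Three geodesics
form a {\em $w$--tripod} if they pass through a common point, the {\em
center}, with velocities $u_1,u_2,u_3$ such that
\begin{equation}\label{balance}
w_1u_1+w_2u_2+w_3u_3=0\,.
\end{equation}
When $w=(1,1,1)$ we speak simply of a {\em tripod}, and we disregard the
order of the three geodesics.
\end{dfnz}

The vectors in~\eqref{balance} are coplanar, no two of them are
parallel, and their angles depend only on $w$. Any three angles in
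$(0,\pi)$ with sum $2\pi$ occur, as one sees by taking their sines as
weights.

\begin{dfnz}
Let $M$ be the unit sphere $\Sp^n$ or a Hadamard manifold (complete,
simply connected, of nonpositive sectional curvature) of dimension
$n\geq2$. A {\em convex body} is a compact set $K\subset M$ with
nonempty interior which contains the minimizing segment between any two
of its points. On the sphere we also require that $K$ lie in an open
hemisphere.

An {\em outer normal} of $K$ is a geodesic through a point
$y\in\partial K$ whose velocity at $y$ makes an angle of at least
$\pi/2$ with every segment from $y$ to another point of $K$. If
$\partial K$ is of class $C^1$, these are the geodesics orthogonal to
$\partial K$, oriented outwards.
\end{dfnz}

Tripods were introduced by Tabachnikov~\cite{tab}, who proved that a
closed convex $C^2$ curve in the Euclidean plane has at least two. Kao
and Wang~\cite{kaowang} treated locally convex curves. Chen and
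Lourie~\cite{chenlourie} treated all closed plane curves, with a
generalized notion of tripod, and then carried the question over to
spherical and hyperbolic geometry. There they proved existence for
convex curves sufficiently close to circles. To our knowledge the
question has remained open for general convex curves, in both
geometries.

\begin{rem}
The center is not required to lie in $K$. Such a requirement would make
the statement false even in the plane: Freire~\cite{freire} found
strictly convex domains containing no triple junction whose three
segments meet the boundary orthogonally. For existence results under
this requirement, in nearly Euclidean balls, see
Sciaraffia~\cite{sciaraffia}.
\end{rem}

In Euclidean space one finds tripods as the critical points of
$H(u_1)+H(u_2)+H(u_3)$, where $H$ is the support function and
$u_1+u_2+u_3=0$. This relies on translations. In a curved space it is
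natural to use the sum of the distances from a movable center, as is
done in~\cite{chenlourie}, and two difficulties appear.
\begin{enumerate}
\item {\em The center can reach the boundary of its domain.} One of the
three segments then disappears, and a min--max argument may stop at a
configuration which is not a tripod.
\item {\em On the sphere the distance is not convex.} For a large body
the center cannot be eliminated by a preliminary minimization.
\end{enumerate}
We deal with both by placing the three ends on a large auxiliary sphere
and subtracting their distances from $K$. The normals through a point
close to this sphere fall into two groups. The first has at most one
member, and the members of the second are almost parallel. We show that
two of the three ends must belong to the second group, and then they
outweigh the third. This gives the following result
(Theorem~\ref{main} and Proposition~\ref{sharp}).

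\smallskip
{\em Every convex body in $\Sp^n$ or in an $n$--dimensional Hadamard
manifold has a $w$--tripod of outer normals for each triple of weights,
and it has at least $2n-2$ tripods of outer normals. In particular,
Tabachnikov's theorem holds for all convex curves on the sphere and in
the hyperbolic plane, where the number two cannot be improved.}
\smallskip

The functional is set up in Section~\ref{prelim}, the boundary is
studied in Section~\ref{boundary}, and the tripods are counted in
Section~\ref{count}. The counting uses the genus of a free action, due
to Schwarz~\cite{schwarz}, in the way familiar from periodic billiard
trajectories. Farber and Tabachnikov~\cite{farbertab} cut a
neighborhood of the diagonals out of the configuration space, as we
shall do. Karasev~\cite{karasev} obtained the same number $2n-2$ for
trajectories of period three in convex bodies of $\R^n$, $n\geq3$.

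In Section~\ref{nonconvex} we drop convexity. We treat all closed
submanifolds of Hadamard manifolds (Theorem~\ref{hadamard}) and all
simple closed curves on $\Sp^2$ (Theorem~\ref{jordan}). Spherical curves
with self--intersections are covered only under an additional
assumption.

\section{Definitions and Preliminaries}\label{prelim}

We fix a convex body $K\subset M$, a triple of weights $w$, and an angle
$\theta\in(0,\pi/2)$ such that
\begin{equation}\label{theta}
w_j+w_k\cos\theta>w_i\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}\,.
\end{equation}
Next we choose a point $o\in\inte K$ and a radius $R$.

If $M=\Sp^n$, we take $R=\pi/2$ and $o$ such that $K$ lies in the open
hemisphere centered at $o$. To find it, let $z\neq0$ be the point
nearest to the origin in the convex hull of $K$ in $\R^{n+1}$. Then
$z/|z|\in K$ and $\langle y,z\rangle\geq|z|^2$ for all $y\in K$, so any
interior point of $K$ close enough to $z/|z|$ will do.

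If $M$ is a Hadamard manifold, we take any $o\in\inte K$, a radius $r_0$
such that $d(o,y)\leq r_0$ on $K$, and $R>r_0+1$ so large that
\begin{equation}\label{largeR}
2\arcsin\frac{r_0}{R-1}\leq\theta\,.
\end{equation}
In this case we shall use the convexity of the distance along geodesics,
and the inequality
\begin{equation}\label{cosines}
c^2\geq a^2+b^2-2ab\cos\beta
\end{equation}
for a geodesic triangle with sides $a,b,c$ and angle $\beta$ opposite to
$c$ (see~\cite{bh}).

Let $D$ be the closed ball of center $o$ and radius $R$, let
$E=\partial D$, and let $\partial_r=\nabla d(o,\cdot)$. We identify $E$
with the unit sphere of $T_oM$ through $x\mapsto\exp_o(Rx)$. The word
{\em round}, the rotations of $E$ and the chordal distance $|x-x'|$
refer to this identification.

For $p\in\inte D$ and $x\in E$ there is a unique minimizing segment from
$p$ to $x$, and $d(p,x)$ is smooth. We denote the initial velocity of
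this segment by $u(p,x)$ and its final velocity by $v(p,x)$. Then
\begin{equation}\label{grad}
\nabla_pd(p,x)=-u(p,x)\,,\qquad \nabla_xd(p,x)=v(p,x)\,,\qquad
\langle v(p,x),\partial_r\rangle>0\,.
\end{equation}
Finally, we set $h=\dist(\cdot,K)$.

\begin{lemma}\label{lemh}
Every point $x$ near $E$ has a unique nearest point $Px\in K$. The
function $h$ is of class $C^{1,1}$ near $E$, with $\nabla h(x)=v(Px,x)$
on $E$. For $x\in E$, the geodesic $\nu_x$ with $\nu_x(0)=x$ and
$\nu_x'(0)=\nabla h(x)$ is an outer normal of $K$, and different points
of $E$ give different normals.
\end{lemma}
\begin{proof}
In a Hadamard manifold $P$ is well defined and
$1$--Lipschitz~\cite[Proposition~II.2.4]{bh}. On the sphere we have
$h<\pi/2$ near $E$, since $o$ is interior to $K$. Hence the Euclidean
projection $\Pi x$ of $x$ on the convex cone over $K$ is not zero, and
$Px=\Pi x/|\Pi x|$ is unique and locally Lipschitz.

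Thus $h$ is the minimum of a compact family of smooth functions,
attained at a unique member. It follows that $h$ is differentiable and
that its gradient is that of $d(Px,\cdot)$, which is locally Lipschitz.
The first variation formula at $Px$ shows that $\nu_x$ is an outer
normal. By~\eqref{grad} it leaves $D$ transversally at $x$, and a
geodesic does so at no more than one point.
\end{proof}

We shall study the $C^1$ function
\begin{equation}\label{Phi}
\Phi(p,x_1,x_2,x_3)=\sum_{i=1}^3w_i\,\varphi_p(x_i)\,,\qquad
\varphi_p(x)=d(p,x)-h(x)\,,
\end{equation}
on $\inte D\times E^3$.

\begin{lemma}\label{lemcrit}
A point $x\in E$ is critical for $\varphi_p:E\to\R$ if and only if the
segment from $p$ to $x$ is an arc of $\nu_x$. If $(p,x_1,x_2,x_3)$ is
critical for $\Phi$, then $\nu_{x_1},\nu_{x_2},\nu_{x_3}$ form a
$w$--tripod with center $p$. When $w=(1,1,1)$, a given tripod arises
from at most six critical points, and $\Phi$ has the same value at all
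of them.
\end{lemma}
\begin{proof}
The unit vectors $v(p,x)$ and $\nabla h(x)$ both point strictly out of
$D$. They have the same component tangent to $E$ exactly when they are
equal, which is the first statement. The second follows, because
$\nabla_p\Phi=-\sum w_iu(p,x_i)$. A tripod determines the points $x_i$
up to their order by Lemma~\ref{lemh}. It also determines $p$, since two
of its geodesics meet at most once in $\inte D$.
\end{proof}

For small $\eps,\eta>0$, let $B$ be the closed ball of center $o$ and
radius $R-\eps$, and set
$$
Q=\{x\in E^3:\ |x_i-x_j|\geq\eta\text{ for }i\neq j\}\,,\qquad
Y=B\times Q\,,\qquad W=\partial B\times Q\,.
$$
We call a pair of indices {\em tight} if $|x_i-x_j|=\eta$. The boundary
$\partial Y$ consists of $W$ and of the points with a tight pair.

\begin{dfnz}
A tangent vector $X=(X_0,X_1,X_2,X_3)$ at $(p,x)\in Y$ is {\em
admissible} if
\begin{itemize}
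\item $\langle X_0,\partial_r\rangle\geq0$, in case $p\in\partial B$;
\item the derivative of $|x_i-x_j|^2$ along $X$ is nonnegative for every
tight pair.
\end{itemize}
It is {\em strictly admissible} if these inequalities are strict.
\end{dfnz}

So an admissible vector pushes the center out of $B$ and pushes the ends
apart. To produce such vectors we use, for $c\in E$, the field
$Z_c(x)=\langle c,x\rangle x-c$ on $E$. It vanishes only at $\pm c$, and
elsewhere it points away from $c$ along the round geodesics issuing from
$c$. If $x$ and $x'$ both move with velocity $Z_c$, then
\begin{equation}\label{dilation}
\frac{d}{dt}|x-x'|^2=|x-x'|^2\,\langle c,x+x'\rangle\,.
\end{equation}
We always assume $\eta<1/2$. All the points belonging to tight pairs are
then within distance $1$ of any one of them. Taking this one as $c$, we
see from~\eqref{dilation} that strictly admissible vectors exist at
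every point of $Y$.

\section{Estimates at the Boundary}\label{boundary}

We first describe the normals through a point close to $E$. For
$p\in\partial B$, let $\bar p\in E$ be its radial projection from $o$.

\begin{lemma}\label{lemwall}
For all sufficiently small $\eps>0$ there is $\rho\in(0,1/2)$ such that
the following holds for every $p\in\partial B$.
\begin{enumerate}
\item The function $\varphi_p$ is strictly convex along the round
geodesics in the round ball $I_p\subset E$ of center $\bar p$ and radius
$2\rho$.
\item Call a critical point of $\varphi_p$ {\em near} if its round
distance from $\bar p$ is at most $\rho$, and {\em far} otherwise. If
$x$ and $x'$ are far, then $\langle u(p,x),\partial_r\rangle<0$ and the
angle between $u(p,x)$ and $u(p,x')$ is at most $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
All constants below are independent of $\eps\in(0,1)$ and of $p$. Let
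$x$ be a critical point of $\varphi_p$. By Lemma~\ref{lemcrit} we have
$p=\nu_x(-t)$ with $t=d(p,x)$. We claim that either $t\leq C\eps$, or
$x$ belongs to a set of critical points with the two properties stated
in~(2).

Suppose that $M$ is a Hadamard manifold. The function
$s\mapsto d(o,\nu_x(-s))$ is convex. It equals $R$ at $s=0$, and it is
at most $r_0$ at $s=h(x)\leq R$. If $t\leq h(x)$, it follows that
$t\leq R\eps/(R-r_0)$. If $t>h(x)$, then $u(p,x)$ points towards $Px$.
Let $\beta$ be its angle with $-\partial_r$ and let $b=d(p,Px)$.
By~\eqref{cosines},
$$
r_0^2\geq(R-\eps)^2+b^2-2(R-\eps)b\cos\beta\geq(R-\eps)^2\sin^2\beta\,.
$$
The first inequality forces $\cos\beta>0$, so $\beta\leq\theta/2$
by~\eqref{largeR}. This proves the claim in this case.

Suppose now that $M=\Sp^n$ and write $\xi=\nabla h(x)$. We have
$t\in(0,\pi)$ and
$$
p=\cos t\;x-\sin t\;\xi\,,\qquad u(p,x)=\sin t\;x+\cos t\;\xi\,.
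$$
On $E$ we have $\partial_r=-o$, so $-\langle\xi,o\rangle\geq c_0>0$
by~\eqref{grad} and compactness. Hence
$\sin\eps=\langle p,o\rangle\geq c_0\sin t$, and either $t\leq C\eps$ or
$\pi-t\leq C\eps$. In the second case, for small $\eps$, we have
$\langle u(p,x),o\rangle=\cos t\,\langle\xi,o\rangle>0$, that is,
$\langle u(p,x),\partial_r\rangle<0$. Moreover $|x+\bar p|\leq(C+1)\eps$,
and therefore $u(p,x)=-\nabla h(-\bar p)+O(\eps)$. Any two such vectors
make an angle $O(\eps)$, and the claim follows for small $\eps$.

If $t\leq C\eps$, then $d(\bar p,x)\leq(C+1)\eps$, so the round distance
from $\bar p$ to $x$ is at most $C_1\eps$. Thus~(2) holds with
$\rho=C_1\eps$.

To prove~(1), let $\sigma$ be a round geodesic of unit round speed in
$I_p$, and rescale all lengths by $1/\eps$ around $\bar p$. As
$\eps\to0$, uniformly in $p$, the metric converges smoothly on bounded
sets to the Euclidean one. The hypersurface $E$ converges to a
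hyperplane, and $p$ to a point at distance one from it. The curves
$s\mapsto\sigma(\eps s)$ subconverge smoothly to segments of the
hyperplane which lie in a fixed ball and have speed between two fixed
positive constants. Along such segments, the second derivative of the
distance from the limit of $p$ has a positive lower bound. Scaling back,
we obtain
$$
\frac{d^2}{ds^2}\,d(p,\sigma(s))\geq\frac{c}{\eps}
$$
for small $\eps$, with $c>0$. On the other hand, by Lemma~\ref{lemh},
the Lipschitz constant of $(h\circ\sigma)'$ is bounded independently of
$\eps$. Hence $(\varphi_p\circ\sigma)'$ is strictly increasing when
$\eps$ is small.
\end{proof}

From now on $\eps$ is fixed as in this lemma.

\begin{prop}\label{propwall}
If $\eta$ is small enough, at every point of $\partial Y$ there is a
strictly admissible vector $X$ with $d\Phi(X)>0$.
\end{prop}
\begin{proof}
It is enough to find an admissible vector with $d\Phi(X)>0$, since we
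can then add to it a small strictly admissible one. Suppose that this
fails along a sequence $\eta_m\to0$. Then there are boundary points
$(p_m,x^m)$ at which
\begin{equation}\label{bad}
d\Phi(X)\leq0\qquad\text{for every admissible }X\,.
\end{equation}
We may assume that they converge to $(p,x)\in B\times E^3$, and we write
$u_i=u(p,x_i)$.

Assume first that $p_m\in\inte B$ for infinitely many $m$. For these
$m$, some pair is tight and~\eqref{bad} gives
$\sum w_iu(p_m,x_i^m)=0$. In the limit, $\sum w_iu_i=0$ and two of the
$u_i$ coincide. This is impossible, because each weight is smaller than
the sum of the other two.

So we may assume that $p_m\in\partial B$ for all $m$.
Applying~\eqref{bad} to vectors of the form $(X_0,0,0,0)$ and passing to
the limit, we get
\begin{equation}\label{force}
w_1u_1+w_2u_2+w_3u_3=\lambda\,\partial_r\qquad\text{with }\lambda\geq0\,.
\end{equation}
For an index $i$, let $J_i=\{j:x_j=x_i\}$. When $m$ is large, no tight
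pair has exactly one index in $J_i$.

\smallskip
{\em Each $x_i$ is a critical point of $\varphi_p$.} Let $A$ be an
infinitesimal rotation of $E$. Move the points $x_j^m$ with $j\in J_i$
by $A$, and keep everything else fixed. This vector and its opposite are
both admissible, so
$\sum_{j\in J_i}w_j\,d\varphi_{p_m}(Ax_j^m)=0$. In the limit
$d\varphi_p(Ax_i)=0$, and the vectors $Ax_i$ fill $T_{x_i}E$.

\smallskip
{\em The point $x_i$ is near for at most one index $i$.} Otherwise, by
Lemma~\ref{lemwall}(1), two of the $x_i$ are equal to the unique minimum
point $c$ of $\varphi_p$ in $I_p$. Let $J$ be the set of all indices
with $x_j=c$, and let $I$ be the closed round ball of center $c$ and
radius $\rho/2$. For large $m$ we have $I\subset I_{p_m}$. The minimum
point $c_m$ of $\varphi_{p_m}$ on $I$ tends to $c$, so it is interior to
$I$. By strict convexity,
$$
d\varphi_{p_m}(Z_{c_m})>0\qquad\text{on }I\setminus\{c_m\}\,.
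$$
Move the points $x_j^m$ with $j\in J$ by $Z_{c_m}$, and keep everything
else fixed. This vector $X$ is admissible by~\eqref{dilation}. The
points being moved are distinct and there are at least two of them, so
one of them differs from $c_m$. Hence $d\Phi(X)>0$,
contradicting~\eqref{bad}.

\smallskip
Consequently $x_j$ and $x_k$ are far for two different indices $j,k$.
Let $i$ be the third index, and take the scalar product of~\eqref{force}
with $u_j$. By Lemma~\ref{lemwall}(2) and~\eqref{theta},
$$
0\geq\lambda\langle\partial_r,u_j\rangle\geq w_j+w_k\cos\theta-w_i>0\,,
$$
which is a contradiction.
\end{proof}

\section{Existence and Number of Tripods}\label{count}

We fix $\eta$ as in Proposition~\ref{propwall}. If $w=(1,1,1)$, let
$G=\Z_3$ act on $Y$ by permuting $x_1,x_2,x_3$ cyclically. For other
weights, let $G$ be the trivial group. The action is free and preserves
$\Phi$ and $W$.

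Let $\mathcal C$ be the set of critical points of $\Phi$ in $Y$. It does
not meet $\partial Y$, by Proposition~\ref{propwall}. In
Lemmas~\ref{lemdef} and~\ref{lemcover} we assume that $\mathcal C$ is
finite, possibly empty.

\begin{lemma}\label{lemdef}
For every invariant open neighborhood $U$ of $\mathcal C$ there are
$\delta>0$ and a continuous equivariant map $f:Y\to Y$ such that
\begin{enumerate}
\item $f$ is equivariantly homotopic to the identity through maps fixing
$W$ pointwise;
\item $f$ sends a neighborhood of $W$ into $W$;
\item $\Phi\circ f\geq\Phi$, and for each $z\in Y\setminus U$ either
$f(z)\in W$ or $\Phi(f(z))\geq\Phi(z)+2\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an invariant open set $U'\supset\mathcal C$ whose closure lies in
$U\setminus\partial Y$. Strict admissibility and the inequality
$d\Phi(X)>0$ are open and convex conditions. So
Proposition~\ref{propwall}, a partition of unity and averaging over $G$
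give a smooth invariant field $X$ near $Y$ which is strictly admissible
on $\partial Y$ and satisfies
$$
d\Phi(X)\geq0\ \text{ on }Y\,,\qquad
d\Phi(X)\geq\kappa>0\ \text{ on }Y\setminus U'\,.
$$
A trajectory of $X$ can leave $Y$ only through $W$, and there it crosses
$\partial B\times E^3$ transversally. Hence, stopping the trajectories
when they reach $W$, we obtain a continuous semiflow on $Y$. Choose
$t_0>0$ so small that no trajectory goes from $Y\setminus U$ to $U'$
within time $t_0$. The map at time $t_0$ has the three properties, with
$\delta=\kappa t_0/2$.
\end{proof}

Cohomology is taken with coefficients in $\Z_3$.

\begin{dfnz}
A family $A_0,\dots,A_m$ of invariant open subsets of $Y$ is {\em good
of length $m$} if
\begin{itemize}
\item $W\subset A_0$, and the restriction
$H^*(Y/G,W/G)\to H^*(A_0/G,W/G)$ is zero;
\item for each $j\geq1$ there is a continuous equivariant map
$A_j\to G$.
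\end{itemize}
\end{dfnz}

\begin{lemma}\label{lemcover}
The set $Y$ is covered by a good family whose length is at most the
number of critical values of $\Phi$ in $Y$.
\end{lemma}
\begin{proof}
Let $Y_a=W\cup\{\Phi\geq a\}$, and let $m(a)\leq+\infty$ be the least
length of a good family covering $Y_a$. The function $m$ is
nonincreasing. For $a>\max\Phi$ we have $m(a)=0$: by
Lemma~\ref{lemdef}(1) and~(2), we can take for $A_0$ the interior of
$f^{-1}(W)$. By Lemma~\ref{lemdef}(1), the preimage under $f$ of a good
family is good.

Fix $c\in\R$. Let $U$ be a union of small disjoint neighborhoods of the
points of $\mathcal C$, permuted freely by $G$. Let $U_c$ be the union
of those around the critical points at level $c$; it has an equivariant
map to $G$. We take $U$ so small that $\Phi$ is bounded away from $c$ on
$U\setminus U_c$. Then we decrease the number $\delta$ of
Lemma~\ref{lemdef} so that $|\Phi-c|>\delta$ there. By
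Lemma~\ref{lemdef}(3),
$$
Y_{c-\delta}\subset U_c\cup f^{-1}(Y_{c+\delta})\,.
$$
Hence $m(c-\delta)\leq m(c+\delta)+1$. If $c$ is not a critical value,
then $U_c$ is empty and $m(c-\delta)=m(c+\delta)$. So $m$ is locally
constant off the critical values and jumps by at most one across each of
them. Since $Y_a=Y$ for $a\leq\min\Phi$, the lemma follows.
\end{proof}

The lower bound for the length comes from the Stiefel manifold
$$
V=\{x\in E^3:\ x_1+x_2+x_3=0\}\subset Q\,.
$$
Recall that $H^*(B\Z_3)=\Lambda[\alpha]\otimes\Z_3[\beta]$, with
$\alpha$ of degree one and $\beta$ of degree two. We use the same
letters for the classes induced on the quotient of any free
$\Z_3$--space, and we set $\omega=\alpha\beta^{n-2}$, a class of degree
$2n-3$. The next fact is known, and we include its short proof.

\begin{lemma}\label{lemindex}
The class $\omega$ is not zero on $V/\Z_3$.
\end{lemma}
\begin{proof}
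Identify $T_oM$ with $\R^n$ and let $\zeta=e^{2\pi i/3}$. The formula
$x_j=\sqrt2\operatorname{Re}(\zeta^jz)$ identifies $V$ with the zero set
of $q(z)=z_1^2+\dots+z_n^2$ in the unit sphere of $\C^n$, and the cyclic
permutation with multiplication by $\zeta$. Zero is a regular value of
$q$ on this sphere, as one sees by differentiating along $\bar z$ and
$i\bar z$.

On the lens space $L=\Sp^{2n-1}/\Z_3$, the class $\alpha\beta^{n-1}$
generates the top cohomology~\cite[Example~3.41]{hatcher}, and
$\pm\beta$ is the first Chern class mod $3$ of the line bundle
associated with the covering. The function $q$ is a transversal section
of the square of this bundle. So its zero set $V/\Z_3$ is an oriented
submanifold Poincar\'e dual to $\pm2\beta$, and
$$
\langle\omega,[V/\Z_3]\rangle=\pm2\,\langle\alpha\beta^{n-1},[L]\rangle\neq0
\qquad\text{in }\Z_3\,.\qedhere
$$
\end{proof}

\begin{lemma}\label{lemlower}
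If a good family of length $m$ covers $Y$, then $m\geq1$. If $G=\Z_3$,
then $m\geq2n-2$.
\end{lemma}
\begin{proof}
We have $(Y/G,W/G)=(B,\partial B)\times(Q/G)$. Let $\mu\in H^n(Y/G,W/G)$
be the pull--back of a generator of $H^n(B,\partial B)$. By the
K\"unneth formula, the product with $\mu$ is injective on $H^*(Q/G)$. By
the exact sequence of the triple, $\mu$ comes from $H^n(Y/G,A_0/G)$. In
particular $A_0\neq Y$, so $m\geq1$.

Let $G=\Z_3$ and suppose that $m\leq2n-3$. A partition of unity gives an
equivariant map from $A'=A_1\cup\dots\cup A_m$ to the join of $m$ copies
of $\Z_3$, which is a free complex of dimension $m-1<2n-3$. Hence
$\omega$ vanishes on $A'/G$, and so it comes from $H^*(Y/G,A'/G)$. The
product $\mu\smile\omega$ then comes from $H^*(Y/G,(A_0\cup A')/G)=0$.
It follows that $\omega=0$ on $Q/G$, contrary to Lemma~\ref{lemindex}.
\end{proof}

We can now prove the main result.

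\begin{teo}\label{main}
Let $K$ be a convex body in $\Sp^n$ or in a Hadamard manifold of
dimension $n\geq2$. For every triple of weights $w$ there is a
$w$--tripod of outer normals of $K$. Moreover, $K$ has at least $2n-2$
distinct tripods of outer normals.
\end{teo}
\begin{proof}
If $\mathcal C$ were empty, Lemma~\ref{lemcover} would give a good
covering of length zero, which Lemma~\ref{lemlower} excludes. So
Lemma~\ref{lemcrit} provides a $w$--tripod.

Now let $w=(1,1,1)$. By Lemmas~\ref{lemcover} and~\ref{lemlower}, either
$\mathcal C$ is infinite or $\Phi$ has at least $2n-2$ critical values.
In both cases the conclusion follows from Lemma~\ref{lemcrit}.
\end{proof}

\begin{prop}\label{sharp}
On $\Sp^2$ and in the hyperbolic plane there are smooth convex bodies
with exactly two tripods of outer normals.
\end{prop}
\begin{proof}
In geodesic polar coordinates $(r,\psi)$ around $o$, let
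$K_t=\{r\leq\frac12+t\cos3\psi\}$. This is a smooth convex body for
small $t$. We use the same $D$ for all these bodies. The corresponding
functions $\Phi_t$, with $w=(1,1,1)$, are smooth in all the variables,
$t$ included. We describe the points $x_i$ by their angles $\psi_i$.

The tripods of $K_0$ are the triples of equally spaced radii. In the
hyperbolic plane, the centers of the tripods of $K_t$ stay in a bounded
set, because the normals through a distant point are almost parallel
there. By compactness, in both geometries and for small $t$, every
tripod of $K_t$ is close to one of $K_0$. After relabeling, it therefore
comes from a critical point of $\Phi_t$ close to the circle
$$
\Gamma=\{(o,\psi,\psi+2\pi/3,\psi+4\pi/3)\}\,.
$$

Consider the Hessian of $\Phi_0$ at a point of $\Gamma$. Its block in
the variables $\psi_i$ vanishes, since $\varphi_o$ is constant on $E$.
Its mixed block has as columns the vectors $-u(o,x_i)$ rotated by
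$\pi/2$, so it has rank two and kernel spanned by $(1,1,1)$. Hence the
Hessian is nondegenerate on each slice $\psi_1+\psi_2+\psi_3=$ constant.
By the implicit function theorem, the restriction of $\Phi_t$ to such a
slice has exactly one critical point near $\Gamma$.

The rotation by $2\pi/3$ about $o$, followed by the appropriate cyclic
relabeling, preserves $\Phi_t$, preserves the slices, and has $\Gamma$
as its fixed set near $\Gamma$. By uniqueness, the critical point lies
on $\Gamma$. So every tripod of $K_t$ has center $o$. For $t\neq0$ the
outer normals through $o$ are the six with $\sin3\psi=0$, and they form
exactly two tripods.
\end{proof}

\section{Non Convex Curves and Submanifolds}\label{nonconvex}

In this section a {\em normal} of an immersed submanifold is a geodesic
meeting it orthogonally, with either orientation.

\subsection{Hadamard Manifolds}

Here the center can be eliminated by convexity, and it is enough to take
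a maximum.

\begin{teo}\label{hadamard}
Let $\Sigma$ be a closed submanifold of class $C^1$ immersed in a
Hadamard manifold $M$ of dimension at least two. For every triple of
weights $w$ there is a $w$--tripod of normals of $\Sigma$.
\end{teo}
\begin{proof}
Let $\Sigma$ lie in the ball of center $o$ and radius $r_0$. Set
$\bar w=w_1+w_2+w_3$ and $\kappa=\bar w-2\max w_i>0$, and choose
$R>2\bar wr_0/\kappa$. As before, $D$ is the closed ball of center $o$
and radius $R$, and $E=\partial D$. For $x\in E^3$ and $y\in\Sigma^3$
define
$$
S(x)=\min_{p\in M}\sum_iw_i\,d(p,x_i)\,,\qquad
F(x,y)=S(x)-\sum_iw_i\,d(y_i,x_i)\,.
$$
If the $x_i$ are the ends of three radii whose directions
satisfy~\eqref{balance}, then $o$ is a critical point of the convex
function being minimized, and $S(x)=\bar wR$. Hence
$\max F\geq-\bar wr_0$. Let $(x,y)$ be a maximum point of $F$, and let
$p$ realize $S(x)$.

We claim that $p$ is none of the $x_i$. Suppose, say, that $p=x_1$. Let
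$J=\{j:x_j\neq x_1\}$, and for $j\in J$ let $\beta_j$ be the angle at
$x_1$ between $o$ and $x_j$. Moving $p$ towards $o$ cannot decrease the
sum, so
$$
\sum_{j\in J}w_j\cos\beta_j\leq\sum_{j\notin J}w_j\,.
$$
By~\eqref{cosines} we have $d(x_1,x_j)\leq2R\cos\beta_j$. One of $J$ and
its complement has at most one element, and therefore
$$
S(x)\leq2R\min\Bigl\{\sum_{j\in J}w_j\,,\sum_{j\notin J}w_j\Bigr\}
\leq2R\max w_i=(\bar w-\kappa)R\,.
$$
This gives $F(x,y)\leq\bar wr_0-\kappa R<-\bar wr_0$, a contradiction.

Thus the unit vectors $u_i$ pointing from $p$ to $x_i$
satisfy~\eqref{balance}. It follows that $p\in\inte D$: otherwise,
by~\eqref{cosines}, each $u_i$ would make an acute angle with the
direction of $o$. The Hessian of $d(\cdot,x_i)$ at $p$ is nonnegative,
with kernel $\R u_i$, and the $u_i$ are not parallel. So the minimum at
$p$ is nondegenerate. By the implicit function theorem and convexity,
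$S$ is smooth near $x$, and its gradient in the variable $x_i$ is the
part of $w_iv(p,x_i)$ tangent to $E$.

Since $F$ is maximal, the outward unit vectors $v(p,x_i)$ and
$v(y_i,x_i)$ have the same part tangent to $E$, and so they coincide.
The geodesic from $p$ to $x_i$ therefore passes through $y_i$. It is
orthogonal to $\Sigma$ there, because $y_i$ minimizes the distance from
$x_i$. These three geodesics form a $w$--tripod.
\end{proof}

\subsection{Simple Curves on the Sphere}

By an {\em odd loop} on $\Sp^2$ we mean the union of a path from a point
to its antipode with the antipodal path. Any two odd loops meet, because
they cover noncontractible loops of the projective plane, and these have
intersection number one mod~$2$.

The first lemma is a statement of the same kind as Dyson's
theorem~\cite{dyson}, and its proof is a standard parity argument.

\begin{lemma}\label{lemodd}
If $g:\Sp^2\to\R$ is continuous and odd, there are $a_1,a_2,a_3\in\Sp^2$
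with $a_1+a_2+a_3=0$ and $g(a_1)=g(a_2)=g(a_3)=0$.
\end{lemma}
\begin{proof}
The triples of unit vectors with zero sum form a closed
three--dimensional manifold $N$. The group $S_3\times\{\pm1\}$, of order
twelve, acts freely on $N$ by permutations and by a common change of
sign, and it acts on $\R^3$ in the same way. Equivariant maps
$N\to\R^3$, such as $a\mapsto(g(a_i))_i$, are sections of a vector
bundle of rank three over the quotient of $N$. All of them have a zero
if one of them has exactly one orbit of zeros and is transversal there.

Write $a_i=(\zeta_i,z_i)\in\C\times\R$ and consider the equivariant map
$$
a\longmapsto(z_1,z_2,z_3)
+\operatorname{Im}(\zeta_1^3+\zeta_2^3+\zeta_3^3)\,(1,1,1)\,.
$$
Since $z_1+z_2+z_3=0$, it vanishes only when both terms do. The first
term takes values in a plane and vanishes transversally on two circles,
made of the triples on the equator. On each circle the coefficient in
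the second term is $3\sin(3\arg\zeta_1)$, which has six simple zeros. So
there are twelve transversal zeros, that is, one orbit.
\end{proof}

The second lemma is related to Segre's theorem~\cite{segre} that a
closed spherical curve has parallel tangent lines. We need the tangent
vectors to be opposite. A min--max over pairs of points, like the one
below, is used in~\cite{ams} to define the width of a curve.

\begin{lemma}\label{lemopp}
A simple closed regular $C^1$ curve on $\Sp^2$ has two points at which
its unit tangent vectors are opposite in $\R^3$.
\end{lemma}
\begin{proof}
The conclusion passes to $C^1$ limits, so we may assume that the curve
is smooth. Its two parallel curves at a small distance bound disjoint
closed discs. For the same reason, it is enough to prove the conclusion
for the boundary of one of these discs.

For such a disc $\Delta$, let $b(\Delta)>0$ be the supremum of
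$\min_td(p_t,q_t)$ over all paths $(p_t,q_t)$, $t\in[0,1]$, in
$\Delta\times\Delta$ with $(p_1,q_1)=(q_0,p_0)$. If $b(\Delta)=\pi$,
then the paths $(p_t-q_t)/|p_t-q_t|$ give odd loops in every
neighborhood of $\Delta$. This cannot happen for two disjoint discs, so
we can choose $\Delta$ with $b=b(\Delta)<\pi$.

We claim that there are $p,q\in\partial\Delta$ at distance $b$ such that
$\nabla_pd$ and $\nabla_qd$ are the outer unit normals of $\Delta$.
Otherwise, at each point of $\Delta\times\Delta$ where $d=b$, there is a
vector which increases $d$ and points strictly into
$\Delta\times\Delta$. Patching and averaging, we get a smooth field $X$
which is invariant under the exchange of $p$ and $q$, points strictly
inwards along the boundary, and satisfies $X(d)\geq\kappa>0$ where
$|d-b|\leq\delta$, for some $\kappa,\delta>0$. Its flow at time
$2\delta/\kappa$ maps $\{d\geq b-\delta\}$ into $\{d\geq b+\delta\}$,
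against the definition of $b$.

Let $\nu$ be the outer unit normal of $\Delta$. Up to a global sign, the
unit tangent at $y\in\partial\Delta$ is $y\times\nu(y)$. The great
circle going from $q$ to $p$ has velocity $-\nu(q)$ at $q$ and $\nu(p)$
at $p$. The cross product of position and velocity is constant along it,
so $p\times\nu(p)=-q\times\nu(q)$.
\end{proof}

\begin{teo}\label{jordan}
Every simple closed regular $C^1$ curve on $\Sp^2$ has a tripod of
normals. The same holds for every closed regular $C^1$ curve with two
opposite unit tangent vectors.
\end{teo}
\begin{proof}
By Lemma~\ref{lemopp} it is enough to prove the second statement. Let
$T\subset\Sp^2$ be the closed curve traced by the unit tangent vector,
and let $Z=T\cup(-T)$. By assumption, $Z$ contains an odd loop. No
component of $\Sp^2\setminus Z$ equals its antipodal image, since it
would then contain an odd loop disjoint from $Z$. We can therefore give
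the components signs, opposite on antipodal components. With these
signs, $g=\pm\dist(\cdot,Z)$ is continuous and odd, and its zero set is
$Z$.

Lemma~\ref{lemodd} gives $a_1,a_2,a_3\in Z$ with zero sum. The great
circle orthogonal to $a_i$ is a normal of the curve. Let $O$ be a unit
vector orthogonal to the three $a_i$. The three great circles pass
through $O$ with velocities $a_i\times O$, whose sum is zero.
\end{proof}

\section{Open Problems}

We end with some questions which our arguments do not answer.
\begin{enumerate}
\item Does every closed immersed curve on $\Sp^2$ have a tripod of
normals? By Theorem~\ref{jordan}, the remaining case is that of
self--intersecting curves with no pair of opposite tangent vectors.
\item Is the number $2n-2$ in Theorem~\ref{main} optimal when $n\geq3$?
\item Does Theorem~\ref{main} hold on every positively curved sphere?
The only place where we used the round metric in an essential way is the
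existence of the ball $D$, together with the refocusing of geodesics on
its boundary in Lemma~\ref{lemwall}.
\item Hass and Morgan~\cite{hassmorgan} asked whether every Riemannian
two--sphere contains three geodesic arcs meeting at $120$ degrees at
both of their ends (see also~\cite[Question~11.1.1]{burnsmatveev}). The
obstacle there is again the disappearance of an edge, and we know of no
analogue of Proposition~\ref{propwall} for that problem.
\end{enumerate}

\end{document}
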